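# Solid-solid phase transitions with incompatible space-dependent wells

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the functional $\int_\Omega W(x,\nabla u)+\varepsilon^2|\nabla^2u|^2\,dx$ for two rank-one connected, space-dependent wells which need not be gradients. We prove that, divided by $\sqrt\varepsilon$, it $\Gamma$-converges to a bulk energy. The density of the limit is the ground state energy of a two-phase problem on a Heisenberg group, and it measures the non-integrability of the twin planes. For twins in three dimensions it is explicit up to one universal function. We also determine the possible energy scalings for analytic wells. Finally, we treat frame-indifferent prestrained energies: a free twisted crystal has residual energy of order $\sqrt\varepsilon$, and under a small tension we obtain the exact asymptotics for every lattice orientation field.

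## 1. Introduction

When the lattice of a martensitic crystal is curved, its stress-free strains depend on position. A basic model for this situation is
$$I_\varepsilon(u)=\int_\Omega W(x,\nabla u)+\varepsilon^2|\nabla^2u|^2\,dx,\tag{1.1}$$
where $W(x,\cdot)$ vanishes at two matrices with $A(x)-B(x)=a(x)\otimes\nu(x)$.

Davoli, Deutsch, Friedrich, and Stinson [10] began the asymptotic analysis of (1.1). Their motivation was a prestrained body, with wells $E_1U(x)$ and $E_2U(x)$. Assuming that both wells are gradients, and under further structural conditions, they identified the $\Gamma$-limit of $\varepsilon^{-1}I_\varepsilon$. If $E_1$ is invertible, however, $E_1U$ is a gradient only when $U$ is one. Incompatible prestrain thus remained open, as did frame indifference.

This paper addresses both. If the wells are not gradients, neither phase can fill a region without stress, so the phases must mix. The interfaces want to be tangent to the *twin planes* $\nu^\perp$, which by Frobenius' theorem is impossible when $\nu\wedge d\nu\neq0$. A stack of layers of thickness $\delta$ and width $r$ then pays, per unit volume, $r^2$ for misorientation, $(\delta/r)^2$ for matching its neighbors, and $\varepsilon/\delta$ for its interfaces. This suggests $r\sim\varepsilon^{1/4}$, $\delta\sim\varepsilon^{1/2}$, and an energy $\varepsilon^{1/2}$ spread through the bulk.

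Let us recall what is known for fixed wells. The theory goes back to Ball and James [3], and sharp-interface limits were derived in [6, 9, 11]. When boundary data force a simple laminate, Kohn and Müller [17] found the scaling $\varepsilon^{2/3}$. See [5] for frame-indifferent energies, [7] for variable volume fractions, and [8] for general domains. The exponent $1/2$ appears in [23] for a different reason, namely second-order lamination. Limits with exact constants for microstructure in the bulk were obtained in one dimension by Müller [18] and by Alberti and Müller [2]. A physical analogue of the frustration studied here is the twist grain boundary phase of smectics [20].

We prove three results.

First, Theorem 2.3 identifies the $\Gamma$-limit of $\varepsilon^{-1/2}I_\varepsilon$ in every dimension, with no assumption on the optimal transition profiles. For twins in three dimensions the limit is
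$$\int_\Omega\Phi(\theta)\,(\det q)^{1/4}\sqrt{\sigma\,|\nu\cdot\operatorname{curl}\nu|}\,dx .$$
Here $\theta$ is the volume fraction, $\sigma$ the surface tension, $q$ a form built from the elastic moduli, and $\Phi$ a universal function.

Second, Theorem 2.4 shows that for analytic wells the minimal energy is of order $1$, $\varepsilon^{1/2}$, or $\varepsilon^{2/3}$, unless one well is curl-free.

Third, we treat the frame-indifferent wells $SO(3)E_\pm U(x)$. Theorem 2.5 gives the scaling $\varepsilon^{1/2}$ for a uniformly twisted crystal, without loads or boundary conditions. Theorem 2.6 gives exact asymptotics for arbitrary lattice orientations under a small tension.

The main difficulty is that competitors cannot be joined with cutoff functions, because convex combinations leave the wells. We glue by maxima and minima instead. In the frame-indifferent case the local rotations must also be controlled without any boundary information. For this we use a compactly supported self-stress and an iteration.

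Section 2 contains the statements and Section 3 describes the limit configurations. The two $\Gamma$-convergence inequalities are proved in Sections 4 and 5. Section 6 deals with frame indifference. The analysis of the cell problems is deferred to Section 7.

We end with some notation. We set $n=d-1$, $x=(x',x_d)$, $\ell=\varepsilon^{1/4}$, and
$$Q_R=(-R/2,R/2)^n,\qquad D_R=Q_R\times(-R^2/2,R^2/2).$$
Balls are denoted by $\mathbb B(x,r)$, the $r$-neighborhood of $O$ by $O^r$, and the mean over $O$ by $\langle\cdot\rangle_O$. For a function $g(y,t)$ on $D_R$, $\overline g(y)$ is its mean in $t$. We fix a radial mollifier $\rho$ supported in the unit ball. A *phase* is a $\{0,1\}$-valued function. Vector fields are identified with one-forms.

## 2. Setting and main results

### 2.1. Assumptions

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded Lipschitz domain. We consider (1.1) for $u\in H^2(\Omega;\mathbb R^m)$, and write $I_\varepsilon[u,O]$ for the integral over $O$.

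**(H1)** The wells $A,B$ are smooth near $\overline\Omega$, and $A-B=a\otimes\nu$ with smooth $a\ne0$ and $|\nu|=1$.

**(H2)** $W$ is continuous and comparable to $\operatorname{dist}^2(M,\{A(x),B(x)\})$.

**(H3)** $W$ is $C^2$ near the graphs of $A$ and $B$, and
$$|\sqrt{W(x,M)}-\sqrt{W(\tilde x,\tilde M)}|\le C|M-\tilde M|+C(1+|M|)|x-\tilde x|.$$

Put $M_s=B+s\,a\otimes\nu$ and $a^*=a/|a|^2$. For $j\in\{0,1\}$ and $p\perp\nu$ define
$$\mathcal Q_j=\tfrac12D_M^2W(x,M_j),\qquad \mathcal Q_j^{\rm red}(G)=\min_{b\in\mathbb R^m}\mathcal Q_j(G+b\otimes\nu),\qquad q_j(p)=\mathcal Q_j^{\rm red}(a\otimes p).$$

**(H4)** Either $m=1$, or $\mathcal Q_0^{\rm red}=\mathcal Q_1^{\rm red}$.

The squared distance to the wells satisfies (H2)–(H4). We will see that (H4) also holds for mirror-related twins. It is needed only to identify the constant in the limit.

The *twist* is $\tau=|\nu\wedge d\nu|$, which equals $|\nu\cdot\operatorname{curl}\nu|$ for $d=3$. The limit configurations form the set
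$$\mathcal X=\{u\in H^1(\Omega;\mathbb R^m):\ \nabla u=M_\theta\text{ for some measurable }\theta=\theta_u:\Omega\to[0,1]\}.$$

### 2.2. Main results

*Adapted coordinates* at $x_0$ are orthonormal coordinates with origin $x_0$ and $e_d=\nu(x_0)$. In these we set $a_0=a(x_0)$ and
$$J[U,O]=\int_OW(x_0,B(x_0)+\nabla U)+|\nabla^2U|^2\,dx,\qquad \Gamma_{ij}=-\partial_j\nu_i(x_0)\quad(i,j\le n).$$
Note that $\tau(x_0)$ is comparable to $|\Gamma-\Gamma^T|$.

**Definition 2.1.** With $U_*=a_0\,\rho*(x_d)_+$ and $C_L=(-L/2,L/2)^d$, the *surface tension* is
$$\sigma(x_0)=\inf\{L^{-n}J[U_*+Z,C_L]:\ L>2,\ Z\in C_c^\infty(C_L;\mathbb R^m)\}.$$

**Definition 2.2.** For $(y,t)\in\mathbb R^n\times\mathbb R$ let $\nabla_H=\nabla_y+\Gamma y\,\partial_t$. Given $\theta\in[0,1]$, a *pattern* on $O$ is a function $w\in H^1(O)$ such that $\chi=\partial_tw+\theta$ is a phase. We set
$$\mathcal E[w,O]=\int_Oq_\chi(\nabla_Hw)\,dy\,dt+\sigma(x_0)|\partial_t\chi|(O),\qquad f(x_0,\theta)=\sup_{R>0}\,\inf_w\frac{\mathcal E[w,D_R]}{|D_R|}.$$

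**Theorem 2.3 (Compactness and $\Gamma$-convergence).** *Assume* (H1)–(H4), *and set $I_0(u)=\int_\Omega f(x,\theta_u(x))\,dx$ for $u\in\mathcal X$.*

(i) *If $I_\varepsilon(u_\varepsilon)\to0$, then along a subsequence $u_\varepsilon-\langle u_\varepsilon\rangle_\Omega\rightharpoonup u\in\mathcal X$ in $H^1$, and $\liminf\varepsilon^{-1/2}I_\varepsilon(u_\varepsilon)\ge I_0(u)$.*

(ii) *For every $u\in\mathcal X$ there are $u_\varepsilon\rightharpoonup u$ in $H^1$ with $\varepsilon^{-1/2}I_\varepsilon(u_\varepsilon)\to I_0(u)<\infty$.*

(iii) *We have $f(x,\theta)>0$ if and only if $\tau(x)>0$ and $0<\theta<1$. There is a universal function $\Phi$ such that, whenever $d=3$ and $q_0=q_1=q$,*
$$f(x,\theta)=\Phi(\theta)\,(\det q)^{1/4}\sqrt{\sigma\tau}.\tag{2.1}$$

On $\{\tau>0\}$ the volume fraction is determined by the wells (Lemma 3.2), so $I_0$ is constant on $\mathcal X$. If $\mathcal X\neq\emptyset$, we obtain $\min I_\varepsilon=(I_0+o(1))\sqrt\varepsilon$. The lower bound is local, so the rescaled energy densities of minimizers converge to $f\,dx$ as measures.

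**Theorem 2.4 (Scaling laws).** *Assume* (H1)–(H2), *and let $\mathcal N=\{x\in\Omega: dA\neq0,\ dB\ne0\}$. As $\varepsilon\to0$:*

(i) *if $\mathcal X=\emptyset$, then $\min I_\varepsilon\sim1$;*

(ii) *if $\mathcal X\ne\emptyset$ and $\tau>0$ somewhere in $\mathcal N$, then $\min I_\varepsilon\sim\varepsilon^{1/2}$;*

(iii) *if $\mathcal X\neq\emptyset$, $\mathcal N\ne\emptyset$, and $\tau\equiv0$ in $\Omega$, then $\min I_\varepsilon\sim\varepsilon^{2/3}$.*

*For real-analytic wells the only other possibility is that one well is curl-free. In that case $\min I_\varepsilon\le C\varepsilon^2$ if $\Omega$ is simply connected.*

We turn to frame indifference. Let $d=m=3$ and $E_\pm=\mathrm{Id}\pm\beta e_1\otimes e_2$ with $\beta>0$. Let $V$ be continuous and comparable to $\operatorname{dist}^2(\cdot,SO(3)E_+\cup SO(3)E_-)$.

**Theorem 2.5 (A free twisted crystal).** *Let $\mathbf R(x)$ be the rotation about $e_3$ by the angle $x_3$. Suppose that $\Omega$ contains a closed segment of length $2\pi$ parallel to $e_3$. Then, for small $\varepsilon$,*
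$$c\sqrt\varepsilon\le\inf_{u\in H^2(\Omega;\mathbb R^3)}\int_\Omega V(\nabla u\,\mathbf R)+\varepsilon^2|\nabla^2u|^2\,dx\le C\sqrt\varepsilon .$$

We do not identify a constant in this degenerate situation. We can do so once a small dead load along the twin planes selects the rotation. Let $P=\mathrm{Id}-2e_2\otimes e_2$, $\Pi=\mathrm{Id}-e_2\otimes e_2$, and $V_p(F)=V(F)-p\,\Pi:F$.

**Theorem 2.6 (Curved crystals under tension).** *Suppose also that $V$ is smooth with bounded Hessian, frame indifferent, and satisfies $V(PFP)=V(F)$. For every small $p>0$ there are $c_p>0$ and a matrix $\bar F$ close to $\mathrm{Id}$ with the following property. For any smooth $\mathbf R:\overline\Omega\to SO(3)$, put $U=\bar F^{-1}\mathbf R^T$, $\Sigma=p\,\mathbf R\Pi\bar F^T\mathbf R^T$, and $\nu=\mathbf Re_2$. Then*
$$\min_u\int_\Omega V(\nabla u\,U^{-1})-\Sigma:\nabla u+\varepsilon^2|\nabla^2u|^2\,dx=|\Omega|\min V_p+c_p\sqrt\varepsilon\int_\Omega|\nu\cdot\operatorname{curl}\nu|^{1/2}dx+o(\sqrt\varepsilon).$$

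## 3. Limit configurations and compactness

For estimates up to constants we use the sharp-interface energy
$$I^\sharp_\varepsilon[u,\chi,O]=\int_O|\nabla u-M_\chi|^2dx+\varepsilon|D\chi|(O).$$
Its analogue for $J$, with $\varepsilon=1$ and wells $0$ and $a_0\otimes e_d$, is denoted by $J^\sharp$.

**Lemma 3.1.** *Let $\varepsilon\le1$.*

(a) *For $u\in H^2(O)$ there is a phase $\chi$ with $I^\sharp_\varepsilon[u,\chi,O]\le CI_\varepsilon[u,O]$.*

(b) *For $u\in H^1(O^{3\varepsilon})$, any phase $\chi$, and $\hat u=\rho_\varepsilon*u$,*
$$I_\varepsilon[\hat u,O]+\int_O\varepsilon^{-2}|u-\hat u|^2+|\nabla(u-\hat u)|^2\,dx\le CI^\sharp_\varepsilon[u,\chi,O^{3\varepsilon}]+C\varepsilon^2|O^{3\varepsilon}|.$$
*For constant wells the last term is absent.*

*Proof.* (a) Let $c=\min|a|$, and let $\chi$ be the indicator of $\{|\nabla u-A|<s\}$ with $s\in(c/4,c/2)$. Then $|\nabla u-M_\chi|^2\le CW$. On $\{c/4<|\nabla u-A|<c/2\}$ we have $\varepsilon|\nabla(\nabla u-A)|\le C(W+\varepsilon^2|\nabla^2u|^2)$. The coarea formula provides a suitable $s$.

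(b) On $\mathbb B=\mathbb B(x_0,2\varepsilon)$, the relative isoperimetric inequality gives $j\in\{0,1\}$ with $\int_{\mathbb B}|\chi-j|\le C\varepsilon|D\chi|(\mathbb B)$. Hence
$$\int_{\mathbb B}|\nabla u-M_j(x_0)|^2\le CI^\sharp_\varepsilon[u,\chi,\mathbb B]+C\varepsilon^{d+2}.$$
Mollification preserves affine maps, so the estimate holds on $\mathbb B(x_0,\varepsilon)$. Now sum over a cover. ∎

If $I_\varepsilon(u_\varepsilon)\to0$, part (a) gives $\nabla u_\varepsilon-M_{\chi_\varepsilon}\to0$ in $L^2$. Along a subsequence $\chi_\varepsilon\rightharpoonup\theta$. This proves the compactness statement in Theorem 2.3, and also Theorem 2.4(i).

**Lemma 3.2.** *For $u\in\mathcal X$ we have $\nu\wedge dB+\theta_u\,a\,\nu\wedge d\nu=0$. In particular, on $\{\tau>0\}$ the function $\theta_u$ is smooth and independent of $u$, and $\Omega_*=\{x\in\Omega:\tau>0,\ 0<\theta_u<1\}$ is open.*

*Proof.* In distributions, $0=dB+d(\theta_ua)\wedge\nu+\theta_ua\,d\nu$. Take the exterior product with $\nu$. ∎

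The next result shows that the gradient hypothesis of [10] is forced, on each phase that is present, at all energies below $\varepsilon^{2/3}$.

**Proposition 3.3.** *If $u_\varepsilon\rightharpoonup u$ in $H^1$ and $I_\varepsilon(u_\varepsilon)=o(\varepsilon^{2/3})$, then $\theta_u\,dA=(1-\theta_u)\,dB=0$ almost everywhere.*

*Proof.* Write $\nabla u_\varepsilon=B+\chi T+G$ with $T=A-B$ and $\chi$ from Lemma 3.1. Let $\delta=\varepsilon^{1/3}$, and denote convolution with $\rho_\delta$ by a superscript. Then $\|G\|_{L^2}=o(\delta)$ and $\delta|D\chi|(\Omega)\to0$. Thus $dG^\delta\to0$ and $\chi^\delta-\chi\to0$ in $L^1_{\rm loc}$.

The gradient of $(\chi T)^\delta-\chi^\delta T$ has the form $\int k(x,z)\chi(z)\,dz$. The kernel satisfies $|k|\le C\delta^{-d}1_{\{|x-z|<\delta\}}$ and $\int k\,dz=O(\delta)$. This gradient is therefore $O(\delta+\delta|D\chi|(\Omega))$ in $L^1_{\rm loc}$. Since $\nabla u_\varepsilon^\delta$ is closed,
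$$d\chi^\delta\wedge T+\chi^\delta dA+(1-\chi^\delta)dB\to0\quad\text{in }L^1_{\rm loc}.$$
Multiply by $h'(\chi^\delta)$, where $h$ is smooth and $h(0)=h(1)=0$. Since $h(\chi^\delta)\to0$, the first term vanishes in distributions. We obtain $h'(1)\theta_udA+h'(0)(1-\theta_u)dB=0$, and $h'(0)$, $h'(1)$ are arbitrary. ∎

## 4. The liminf inequality

We need two facts, which are proved in Section 7. A *vector pattern* is a map $v\in H^1(D_R;\mathbb R^m)$ with $\partial_tv=(\chi-\theta)a_0$ for some phase $\chi$. Its energy is
$$\int_{D_R}\mathcal Q^{\rm red}_\chi(\nabla_Hv)+\sigma|\partial_t\chi|(D_R).$$
Let $f_R^*$ be the infimum of this energy divided by $|D_R|$.

**Proposition 4.1.** *If $\tau(x_0)>0$ and $0<\theta<1$, then $f_R^*\to f(x_0,\theta)$ as $R\to\infty$.*

**Proposition 4.2.** *Let $L_k,H_k\to\infty$ with $H_k^3\le L_k^2$, and let $O_k=Q_{L_k}\times(-H_k,H_k)$. If $U_k\in H^2(O_k;\mathbb R^m)$ and $\langle|\nabla U_k-1_{\{x_d>0\}}a_0\otimes e_d|\rangle_{O_k}\to0$, then $\liminf L_k^{-n}J[U_k,O_k]\ge\sigma(x_0)$.*

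In adapted coordinates at $x_0$ we write $x=(\ell y,\ell^2t)$, and we let $P_R(x_0)$ be the image of $D_R$. On this set
$$\nu=e_d-\ell\,(\Gamma y,0)+O(\ell^2).\tag{4.1}$$

*Proof of Theorem 2.3(i).* We claim that for every $x_0\in\Omega_*$
$$\liminf_{\varepsilon\to0}\frac{I_\varepsilon[u_\varepsilon,P_R(x_0)]}{\ell^2|P_R(x_0)|}\ge f_R^*(x_0).\tag{4.2}$$
This suffices. On a small closed ball in $\Omega_*$, choose adapted frames smoothly. For fixed $(y,t)$, the map $x_0\mapsto x$ is then $O(\ell)$-close to the identity in $C^1$. Integrate (4.2) over finitely many disjoint such balls, and use Fatou's lemma and Fubini's theorem. Then let $R\to\infty$ and exhaust $\Omega_*$. Outside $\Omega_*$ we have $f=0$ by part (iii).

*Step 1 (Blow-up).* Pass to a subsequence realizing a finite limit in (4.2). Let $\mu_\varepsilon$ be $\ell^{-2}$ times the energy density, viewed as a measure on $D_R$ in the variables $(y,t)$. We may assume $\mu_\varepsilon\overset*\rightharpoonup\mu$.

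Lemma 3.1 gives $\nabla u_\varepsilon=M_{\chi_\varepsilon}+\ell G_\varepsilon$, with $\|G_\varepsilon\|_{L^2(D_R)}+|\partial_t\chi_\varepsilon|(D_R)\le C$. Let $v_\varepsilon(y,t)$ be $\ell^{-2}(u_\varepsilon-u)$ minus its mean, and put $\theta=\theta_u(x_0)$. By (4.1) and Lemma 3.2,
$$\partial_tv_\varepsilon=(\chi_\varepsilon-\theta)a_0+O(\ell),\qquad\nabla_Hv_\varepsilon=G_\varepsilon'+O(\ell)\qquad\text{in }L^2,$$
where $G'$ consists of the first $n$ columns of $G$. We may thus assume $v_\varepsilon\rightharpoonup v$ in $H^1$ and $G_\varepsilon\rightharpoonup G$ in $L^2$.

The mollification of $\chi_\varepsilon$ in $t$ at a fixed scale $h$ converges strongly, because $v_\varepsilon$ does. It is also $Ch$-close to $\chi_\varepsilon$ in $L^1$. Hence $\chi_\varepsilon\to\chi$ in $L^1$, and $v$ is a vector pattern with $\nabla_Hv=G'$.

The restriction of $G_\varepsilon$ to $\{\chi_\varepsilon=\chi,\ |G_\varepsilon|\le\ell^{-1/2}\}$ still converges weakly to $G$. Taylor's formula and convexity give
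$$\mu\ge\mathcal Q_\chi(G)\,dy\,dt\ge\mathcal Q_\chi^{\rm red}(\nabla_Hv)\,dy\,dt.\tag{4.3}$$

*Step 2 (Interfaces).* We use an anisotropic form of the blow-up method [13]. For almost every $y_0$ and every interval $I$ with rational endpoints, Poincaré's inequality on dyadic cubes and Lebesgue's theorem give
$$\limsup_{r\to0}r^{-2}\big\langle\|v(y,\cdot)-v(y_0,\cdot)\|_{L^2(I)}^2\big\rangle_{y_0+Q_r}\le C\|\nabla_yv(y_0,\cdot)\|^2_{L^2(I)}.$$
Let $t_0$ be a jump of $\chi(y_0,\cdot)$. Put $h=r^{2/3}$ and $K_r=(y_0+Q_r)\times(t_0-h,t_0+h)$. Shrinking $I$ to $t_0$, we get $h^{-2}\langle|v-v(y_0,\cdot)|^2\rangle_{K_r}\to0$.

After rescaling $K_r$ to unit size, $\chi-\chi(y_0,\cdot)$ therefore tends to zero in distributions. It has one sign on each half of the box, so it tends to zero in $L^1$.

In units of $\varepsilon$, the box $K_r$ has width $L=r\ell^{-3}$ and half-height $H=h\ell^{-2}$, so $H^3=L^2$. By (H3), freezing $W$ at $x_0$ changes $(r^{-n}\mu_\varepsilon(K_r))^{1/2}$ by at most $C\sqrt h+o(1)$ as $\varepsilon\to0$. Proposition 4.2 and a diagonal argument yield
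$$\liminf_{r\to0}r^{-n}\mu(\overline{K_r})\ge\sigma.$$
For a downward jump we first apply $U\mapsto-U(-\,\cdot)$, which preserves $J$.

Thus, for an open interval $I$, the Lebesgue density of $\mu(\cdot\times I)$ at almost every $y_0$ is at least $\sigma$ times the number of jumps of $\chi(y_0,\cdot)$ in $I$. It follows that $\mu\ge\sigma|\partial_t\chi|$. This measure is singular, so the bound can be added to (4.3). This proves (4.2). ∎

## 5. Construction of recovery sequences

Fix $u\in\mathcal X$, extended to a Lipschitz map on $\mathbb R^d$, and let $\theta=\theta_u$. Our competitors are corrections of $\rho_\varepsilon*(u+aw)$, where the scalar function $w$ comes with a phase $\chi$. The *defect* of $w$ is $\mathsf d=\nabla w-(\chi-\theta)\nu$, so that
$$\nabla(u+aw)=M_\chi+a\otimes\mathsf d+w\nabla a.\tag{5.1}$$
A minimum or maximum of such functions inherits the phase and defect of the function attaining it.

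### 5.1. Gluing by minima

**Lemma 5.1.** *Let finitely many absolutely continuous functions $w_i$ on an interval have phases $\chi_i$ with $N_i$ jumps. Suppose that $w_i'>w_k'$ almost everywhere on $\{\chi_i=1,\chi_k=0\}$. Then the phases of $\min_iw_i$ and $\max_iw_i$ have at most $2\sum N_i+1$ jumps.*

*Proof.* Between consecutive jumps of the $\chi_i$, the function $\min_{\chi_i=1}w_i-\min_{\chi_k=0}w_k$ is strictly increasing. The same holds with maxima. ∎

Call a segment *transversal* if its unit direction $e$ satisfies $e\cdot\nu\ge\frac12$. Lemma 5.1 applies on such segments when all defects are smaller than $\frac14$.

Given $r\ge\varepsilon$, put $\delta=\varepsilon^{1/3}r^{2/3}$. We call $w$ *$r$-regular* if $|w|+|\mathsf d|\le C\delta/r$ and $\chi$ has at most $C$ jumps on almost every transversal segment of length $\delta$. Suppose this holds on $\mathbb B(x,5\delta)$. Slicing in $d$ independent transversal directions bounds $|D\chi|$ there by $C\delta^n$. Then (5.1) and Lemma 3.1(b) give
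$$I_\varepsilon[\rho_\varepsilon*(u+aw),\mathbb B(x,\delta)]\le C(\varepsilon/r)^{2/3}\delta^d.\tag{5.2}$$

**Lemma 5.2.** *Let $r_0=\ell(\tau+\kappa)^{-3/4}$ with $\kappa\in(0,1)$. If $\tau\equiv0$, we also allow $r_0$ to be a small constant. Put $r(x)=\min\{r_0(x),\frac1{10}\operatorname{dist}(x,\partial\Omega)\}$. For small $\varepsilon$ there is a uniformly Lipschitz, compactly supported function $w^0$ with $|w^0|\le C\delta$, which is $r$-regular on $\{r>2K\varepsilon\}$. The constants $C$ and $K$ do not depend on $\kappa$.*

*Proof.* For small $\varepsilon$, $r$ is $\frac1{10}$-Lipschitz. Cover $\{r\ge K\varepsilon\}$ by balls $\mathbb B(x_i,r_i)$ centered in this set, with $r_i=r(x_i)$, whose doubles have bounded overlap. We take $K$ large, so that $\delta_i/r_i\le K^{-1/3}$ is small.

In adapted coordinates at $x_i$, let
$$\gamma=x_d-\tfrac12\Gamma x'\cdot x'+x_d\,\partial_d\nu(x_i)\cdot x.$$
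On $\mathbb B(x_i,4r_i)$, the angle between $\nabla\gamma$ and $\nu$ is at most $C(\tau(x_i)r_i+r_i^2)\le C\delta_i/r_i$. For constant $r_0$ we take instead an exact first integral, given by Frobenius' theorem.

Consider the one-forms $\alpha_j=(j-\theta)\nu=a^*\cdot(M_j-du)$. The second expression shows that $d\alpha_j\in L^\infty$. In each slab $\{k\delta_i\le\gamma\le(k+1)\delta_i\}$, let $p_1(x)$ be the integral of $\alpha_1$ along the vertical segment from the lower face to $x$. Let $p_0(x)$ be the integral of $\alpha_0$ from the upper face to $x$. Then $0\le p_j\le C_0\delta_i$.

If the relevant face is the graph of $g$, then for $\alpha=\alpha_j$ and $l\le n$
$$\partial_lp_j-\alpha\cdot e_l=-\alpha(x',g)\cdot(e_l+\partial_lg\,e_d)+\int_g^{x_d}d\alpha(e_l,e_d).$$
The first term on the right is controlled by the angle between $\nabla\gamma$ and $\nu$. Hence $|\nabla p_j-\alpha_j|\le C\delta_i/r_i$. For nonsmooth $\theta$, mollify $\alpha_j$ and pass to the limit.

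Give $p_j$ the phase $j$. The function $\min\{p_0,p_1\}$ vanishes on both faces, so it is continuous across the slabs. On $\mathbb B(x_i,2r_i)$ set
$$w_i=\min\{p_0,p_1\}+C_0\delta_i\big(|x-x_i|^2/r_i^2-2\big).$$
It is nonpositive on $\mathbb B(x_i,r_i)$ and positive near $\partial\mathbb B(x_i,2r_i)$. Thus $\min_iw_i$ is locally Lipschitz on $\{r>K\varepsilon\}$, and it is $r$-regular by Lemma 5.1. Cut it off in $\{K\varepsilon<r<2K\varepsilon\}$, where it is $O(\varepsilon)$. ∎

On $\{r\le C\varepsilon\}$ the energy density is bounded. Summing (5.2), we get
$$I_\varepsilon(\rho_\varepsilon*(u+aw^0))\le C\int_\Omega(\varepsilon/r)^{2/3}dx.\tag{5.3}$$
For constant $r_0$ this is $O(\varepsilon^{2/3})$. For the other choice, the integrand is $\ell^2(\tau+\kappa)^{1/2}$ on $\{r=r_0\}$, and the boundary strip $\{r<r_0\}$ contributes $O_\kappa(\varepsilon^{2/3}\ell^{1/3})=o(\ell^2)$. In particular, $I_0(u)<\infty$ by Section 4.

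### 5.2. Optimal cells

Fix $\bar x\in\Omega_*$, with $\bar\theta=\theta(\bar x)$ and $\bar f=f(\bar x,\bar\theta)$. In this subsection $C$ may depend on $\bar x$, but not on $\eta$ or $\Lambda$. The following is proved in Section 7.

**Proposition 5.3.** *For small $\eta>0$ and any $\Lambda>0$, there are $S\ge1/\eta$ and a bounded pattern $w$ on $D_{(1+\eta)S}$ such that:*

(a) *$\mathcal E[w,D_S]\le(\bar f+C\eta)|D_S|$;*

(b) *for $j=0,1$, the vertical mean over $D_S$ of $1_{\{\chi=j\}}\nabla_Hw$ has mean square at most $C\eta$;*

(c) *$w\le-\Lambda$ near $\overline{D_S}$, and $w\ge\Lambda$ near $\partial D_{(1+\eta)S}$;*

(d) *outside $D_{(1-\eta)S}$, in a fixed neighborhood of any vertical unit segment, $w$ is obtained by at most $C$ maxima and minima from smooth patterns with $|\nabla_H\,\cdot|\le C$.*

Choose adapted frames smoothly near $\bar x$. On $P_{(1+\eta)S}(x_0)$ define
$$w^{x_0}(x)=\ell^2\big(w(y,t)+(\bar\theta-\theta(x))\,t\big),$$
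with the phase of $w$. By (4.1), its defect is $\ell\,((\nabla_Hw,0)+o(1))$ uniformly as $(x_0,\varepsilon)\to(\bar x,0)$.

**Lemma 5.4.** *If $(x_0,\varepsilon)$ is close to $(\bar x,0)$ and $P=P_S(x_0)$, there is $\varphi\in C_c^\infty(P;\mathbb R^m)$ with $\varphi=O(\ell^3)$ and*
$$I_\varepsilon[\rho_\varepsilon*(u+aw^{x_0})+\varphi,P]\le(\bar f+C\eta)\,\ell^2|P|.$$

*Proof.* We mollify and then correct the profile, a strategy used in [19]. By (H3), errors in $(\nabla u,\varepsilon\nabla^2u)$ which are $o(\ell)$ in quadratic mean over $P$ can be ignored. Choose $L$ and $Z$ which are $\eta$-optimal in Definition 2.1.

*Step 1 (The interfaces are flat at scale $\varepsilon$).* Tile $\mathbb R^n$ by cubes of side $L\varepsilon$. For $\xi\in Q_L$, let $\pi x'$ be the center of the cube containing $x'$, plus $\varepsilon\xi$. Put $\tilde\chi(x)=\chi(\pi x',x_d)$. All means below include a mean over $\xi$, and at the end we pick the best $\xi$.

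Let $k\in\{\rho,\partial_i\rho\}$, with marginal $\hat k(z_d)=\int k\,dz'$. The function $\tilde w=\ell^2(w+\bar\theta t)$ satisfies $\partial_d\tilde w=\chi$ and $\nabla'\tilde w=\ell\nabla_yw$. Writing $*_d$ for convolution in $x_d$, we have
$$(k_\varepsilon*\chi-\hat k_\varepsilon*_d\tilde\chi)(x)=\frac1\varepsilon\int\partial_dk(z)\big[\tilde w(x-\varepsilon z)-\tilde w(\pi x',x_d-\varepsilon z_d)\big]dz.$$
Write the bracket as an integral of $\nabla'\tilde w$ along a horizontal segment. Since $\int\partial_dk\,dz_d=0$, we may subtract $\nabla'\tilde w(x)$ from the integrand. After averaging over $\xi$, continuity of translations in $L^2$ shows that the expression is $o(\ell)$. With $\hat\chi=\hat\rho_\varepsilon*_d\tilde\chi$, (5.1) now gives, up to $o(\ell)$,
$$\nabla\rho_\varepsilon*(u+aw^{x_0})=M_{\hat\chi}+\ell\,a_0\otimes\nabla_Hw,\qquad \varepsilon\nabla^2\rho_\varepsilon*(u+aw^{x_0})=\varepsilon\,\partial_d\hat\chi\;a\otimes\nu\otimes e_d.$$

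*Step 2 (Normal strain).* Let $b(y,t)$ attain the minimum in $\mathcal Q^{\rm red}_\chi(a_0\otimes\nabla_Hw)$. In each phase it is linear in $\nabla_Hw$, so $\langle|\overline b|^2\rangle\le C\eta$ by (b). Hence there is $\zeta\in C_c^\infty(D_S;\mathbb R^m)$ with $\langle|\partial_t\zeta-b|^2\rangle\le C\eta$.

Add $\ell^3\zeta(y,t)$ to the competitor. Up to $O(\ell^2)$, the strain becomes $\ell G$ with $G=a_0\otimes\nabla_Hw+\partial_t\zeta\otimes e_d$. Moreover $\langle\mathcal Q_\chi(G)\rangle\le\langle q_\chi(\nabla_Hw)\rangle+C\eta$.

*Step 3 (Transition layers).* Each jump of $\tilde\chi$ in a column of the tiling is the midplane of a cube of side $L\varepsilon$, with center $x_c$. Call the cube *good* if it lies in $P$ and no other jump in its column is within distance $2L\varepsilon$. In each good cube add $\pm\varepsilon Z(\pm(x-x_c)/\varepsilon)$, with the sign of the jump.

The cubes occupy a fraction $O(\ell^2)$ of $P$, so $\ell G$ is negligible on them. A good cube costs at most $(\sigma+\eta+o(1))\,\varepsilon(L\varepsilon)^n$, and any other cube at most $C\varepsilon(L\varepsilon)^n$.

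Multiply the mean number of cubes by $(L\varepsilon/\ell)^n$. By dominated convergence, the result tends to $|\partial_t\chi|(D_S)$ for the good cubes. For the other cubes meeting $P$, its limit superior is at most $|\partial_t\chi|(\partial D_S)\le2S^n\le\eta|D_S|$.

Outside the cubes $\hat\chi=\tilde\chi$, and $\tilde\chi\to\chi$ in measure. There, $\ell^{-2}W$ converges to $\mathcal Q_\chi(G)$ by dominated convergence. We conclude by (a), since $\varepsilon\ell^n|D_S|=\ell^2|P|$. ∎

### 5.3. The global construction

*Proof of Theorem 2.3(ii).* Fix $\kappa\in(0,1)$. Take $w^0$ from Lemma 5.2, and $\Lambda$ such that $|w^0|\le(\Lambda-2)\ell^2$.

*Step 1 (Cells).* At each Lebesgue point $\bar x\in\Omega_*$ of $f$, choose $\eta$ so small that all the errors $C(\bar x)\eta$ below are at most $\kappa$. Fix a pattern from Proposition 5.3. By Vitali's theorem, $\Omega_*$ is covered up to measure $\kappa$ by finitely many disjoint closed balls $\mathbb B_k\subset\Omega_*$ centered at such points. We take them so small that:

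- Lemma 5.4 applies to all $x_0\in\mathbb B_k$, and the frames vary by less than $\eta$;
- $|w^{x_0}-\ell^2w|\le\ell^2$, and the defect of $w^{x_0}$ is within $\ell$ of $\ell\nabla_Hw$;
- $\bar f\le\langle f\rangle_{\mathbb B_k}+\kappa$.

Divide $\mathbb B_k$ into columns parallel to $\nu(\bar x)$, of side $(1+C\eta)S\ell$. On their axes place points $x_j$ with spacing $(1+C\eta)S^2\ell^2$. If $x_i,x_j$ lie on one axis and $x\in P_{(1+\eta)S}(x_i)$, then
$$\nu(x_j)\cdot(x-x_j)=\nu(x_i)\cdot(x-x_i)+\nu(x_j)\cdot(x_i-x_j)+O(\ell|x_i-x_j|).$$
So the cells $P_{(1+\eta)S}(x_j)$ are disjoint for small $\varepsilon$. Keep those contained in $\mathbb B_k$. The corresponding sets $P_S(x_j)$ fill all but a fraction $C\eta$ of the ball.

In each cell replace $w^0$ by $\min\{w^0,w^{x_j}\}$. By (c), this equals $w^0$ near the boundary of the cell and $w^{x_j}$ near $\overline{P_S(x_j)}$. By (d) and Lemma 5.1, it is $\ell$-regular outside the sets $P_{(1-\eta)S}(x_j)$.

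*Step 2 (Pure phases).* Choose a compact set $T\subset\{x\in\Omega:\tau>0,\ \theta\in\{0,1\}\}$ which exhausts this set up to measure $\kappa$. On $T^{(2\Lambda+1)\ell}$ replace $w^0$ by its minimum with
$$\ell\,(\operatorname{dist}(x,T)-\ell)_+-\Lambda\ell^2.$$
The phase of this function is the integer nearest to $\theta$. Since $\nabla\theta=0$ on $T$, its defect is $O(\ell)$, and it is $O(\ell^2)$ on $T^\ell$.

*Step 3 (Conclusion).* Let $w_\varepsilon$ be the resulting function. Let $u_\varepsilon$ be $\rho_\varepsilon*(u+aw_\varepsilon)$ plus the correctors of Lemma 5.4. We estimate the energy by that lemma in the sets $P_S(x_j)$, by Lemma 3.1(b) in $T^{\ell/2}$, and by (5.2) elsewhere.

The ball $\mathbb B_k$ contributes at most $(\langle f\rangle_{\mathbb B_k}+3\kappa+o(1))\ell^2|\mathbb B_k|$. The neighborhood of $T$ contributes $o(\ell^2)$, because $|T^{C\ell}\setminus T|\to0$. On the remaining set $\tau=0$ outside a set of measure $2\kappa$, so it contributes at most $(C\sqrt\kappa+o(1))\ell^2$. Thus
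$$\limsup_{\varepsilon\to0}\ell^{-2}I_\varepsilon(u_\varepsilon)\le I_0(u)+C\sqrt\kappa .$$
Moreover $u_\varepsilon\to u$ uniformly, and $u_\varepsilon$ is bounded in $H^1$. A diagonal argument as $\kappa\to0$ finishes the proof. ∎

*Proof of Theorem 2.4.* By (H2) we may take $W$ to be the squared distance to the wells.

In case (ii), $\Omega_*\neq\emptyset$. Otherwise $\theta$ would be constantly $0$ or $1$ near a point of $\mathcal N$, and one well would be closed there. Theorem 2.3 now applies. Case (iii) follows from Proposition 3.3 and (5.3).

If the wells are analytic and neither is curl-free, then $\mathcal N$ is dense, so one of (i)–(iii) occurs. If a well is a gradient, its potential has energy $O(\varepsilon^2)$. ∎

## 6. Frame-indifferent energies

### 6.1. The free twisted crystal

In the setting of Theorem 2.5 put $s=\mathbf Re_1$ and $\nu=\mathbf Re_2$, so that $\partial_3s=\nu$ and $\tau=1$. The wells are
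$$K(x)=SO(3)(\mathrm{Id}+\beta s\otimes\nu)\cup SO(3)(\mathrm{Id}-\beta s\otimes\nu).$$
The upper bound follows from Theorem 2.3(ii), applied to the two matrices $\mathrm{Id}\pm\beta s\otimes\nu$ and $u=\mathrm{id}$.

For the lower bound, $\Omega$ compactly contains cylinders
$$\mathcal C_\varrho=\{|x'-x_0'|<\varrho,\ z_0-\varrho<x_3<z_0+2\pi+\varrho\},\qquad\varrho\le3\varrho_0.$$
We write $\|\cdot\|_\varrho$ for the norm of $L^2(\mathcal C_\varrho)$. The key step is a rigidity estimate.

**Proposition 6.1.** *Let $u$ be Lipschitz with a fixed constant. Put $\mathsf e=\operatorname{dist}(\nabla u,K)$, and suppose $\|\mathsf e\|_{3\varrho_0}\le\kappa$ with $\kappa$ small. After composing $u$ with a rigid motion, $v=u-\mathrm{id}$ and $N=(|\partial_sv|^2+|\partial_3v|^2)^{1/2}$ satisfy*
$$\|v\|^2_{\varrho_0}+\|N\|^2_{\varrho_0}\le C\kappa.$$

*Proof.* Let $D(\varrho)$ be $\sqrt\kappa$ plus the $L^2(\mathcal C_\varrho)$-distance of $u$ from the rigid motions. Every $F\in K$ satisfies
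$$\det F=1,\qquad\operatorname{cof}F\,e_3=Fe_3,\qquad|F\xi|=|\xi|\quad\text{for }\xi\perp\nu.\tag{6.1}$$

*Step 1 ($D(3\varrho_0)\to0$ uniformly as $\kappa\to0$).* Consider a weak-$*$ limit $u$ of a sequence with $\kappa\to0$. Its gradient $F$ satisfies the first two identities in (6.1), and $|Fs|\le1$. We show that $u$ is rigid; compare [4].

The map $u$ is quasiregular. It is therefore a local quasiconformal homeomorphism off a closed null set with connected complement [21]. For a local inverse,
$$\nabla(x_3\circ u^{-1})=(F^{-T}e_3)\circ u^{-1}=(Fe_3)\circ u^{-1}.$$
This field has unit length, as $|Fe_3|^2=\det F$. It is divergence-free, as $u$ preserves volume. A harmonic function with unit gradient is affine, so $Fe_3$ is constant.

Consequently $F$ is independent of $x_3$, and $|Fs|\le1$ gives $|F\xi|\le|\xi|$ for all $\xi\perp e_3$. Together with $F^TFe_3=e_3$ and $\det F=1$, this implies $F\in SO(3)$. Liouville's theorem concludes the step.

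*Step 2 (Linearized constraints).* Let $e=\operatorname{sym}\nabla v$. Pointwise,
$$\nabla v=\pm\beta s\otimes\nu+O(N+\mathsf e),\qquad 2\,e\xi\cdot\xi=-|\partial_\xi v|^2+O(\mathsf e)\quad(\xi\perp\nu,\ |\xi|=1).\tag{6.2}$$
Write $v_s=v\cdot s$ and $v_\nu=v\cdot\nu$. Then $|\nabla v_3|+|\nabla v_\nu|\le C(N+|v|+\mathsf e)$, and
$$dv_1\wedge dv_2=dv_s\wedge dv_\nu+\tfrac12\,d(v_1^2+v_2^2)\wedge dx_3.$$
So every minor of $\nabla v$ of order two or three is the divergence of a field bounded by $C|v|(N+|v|+\mathsf e)$.

Expanding the first two identities in (6.1) shows that $\operatorname{tr}e$ and $e\,e_3$ are linear combinations of these minors, up to $O(\mathsf e)$. For bounded $v$ and test functions $\phi$ on $\mathcal C_\varrho$ we get
$$\Big|\int\phi\operatorname{tr}e\Big|+\Big|\int\phi\,e\,e_3\Big|\le C\|\phi\|_{C^1}\big(\kappa+\|v\|_\varrho\|N\|_\varrho+\|v\|_\varrho^2\big).\tag{6.3}$$

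*Step 3 (A self-stress).* Let $\varrho_0\le\varrho<\varrho'\le3\varrho_0$. The symbol $\lesssim$ allows a factor $C(\varrho'-\varrho)^{-k}$, with a fixed exponent $k$.

Take $\phi=\phi_0(x')\phi_1(x_3)$, where $\phi_1=\psi*1_{(0,\pi)}*1_{(0,\pi)}$ and $\phi_0,\psi$ are nonnegative cutoff functions. We can arrange that $\phi$ is supported in $\mathcal C_{\varrho'}$ and $\phi\ge c(\varrho'-\varrho)^2$ on $\mathcal C_\varrho$.

The Fourier transform of $\phi_1$ has double zeros at $\pm2$. Hence there is a compactly supported symmetric $2\times2$ matrix field $\Psi(x_3)$ with $\Psi''=\phi_1\,(s\otimes s-\frac12\mathrm{Id}_2)$. The field
$$\begin{pmatrix}\phi_0\Psi''&-\Psi'\nabla\phi_0\\-(\Psi'\nabla\phi_0)^T&\Psi:\nabla^2\phi_0\end{pmatrix}$$
is symmetric, compactly supported, and divergence-free, so it is orthogonal to $e$. This expresses $\int\phi\,es\cdot s$ through the quantities in (6.3). By (6.2),
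$$\|N\|_\varrho^2\lesssim\kappa+\|v\|_{\varrho'}\|N\|_{\varrho'}+\|v\|^2_{\varrho'}.$$
Young's inequality and the standard absorption lemma [15, Lemma 6.1] give
$$\|N\|^2_\varrho\lesssim\kappa+\|v\|_{\varrho'}^2.\tag{6.4}$$

*Step 4 (Iteration).* Normalize by the optimal rigid motion on $\mathcal C_{\varrho'}$, and put $D=D(\varrho')$. Call a distribution on $\mathcal C_{(\varrho+\varrho')/2}$ *small* if its action on $\phi$ is $\lesssim D^2\|\phi\|_{C^k}$ for a fixed $k$. By (6.2)–(6.4), $\operatorname{tr}e$, $e\,e_3$, and $es\cdot s$ are small.

Let $\omega=e_{11}-e_{22}+2ie_{12}$. Then $\omega+\bar\omega\exp(4ix_3)$ is small. So is $\partial_3^2\omega$, because
$$\partial_3^2e_{jl}=\partial_3\partial_je_{l3}+\partial_3\partial_le_{j3}-\partial_j\partial_le_{33}.$$
Differentiating twice, we find that $8i\partial_3\bar\omega-16\bar\omega$ is small. Differentiating once more, $\partial_3\bar\omega$ is small, and hence so is $\bar\omega$. Thus all of $e$ is small.

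Let $\lambda\le c(\varrho'-\varrho)$. By Korn's inequality, the $L^2(\mathcal C_\varrho)$-distance of $\rho_\lambda*v$ from the infinitesimal rigid motions is $\lesssim\lambda^{-k}D^2$, after increasing $k$.

The fields $s$, $e_3$, and $[e_3,s]=\nu$ span $\mathbb R^3$. The subelliptic estimate [22] therefore gives
$$\|g\|_{H^{1/2}}\le C(\|\partial_sg\|_{L^2}+\|\partial_3g\|_{L^2}+\|g\|_{L^2})$$
for $g$ supported in a fixed compact set. Hence $\|v-\rho_\lambda*v\|_\varrho\lesssim\lambda^{1/2}D$.

The projection $\mathsf a$ of $v$ onto the infinitesimal rigid motions is $O(D)$, so $\mathrm{id}+\mathsf a$ is within $CD^2$ of a rigid motion. With $\lambda=D^{1/(2k)}$ we obtain
$$D(\varrho)-\sqrt\kappa\lesssim D(\varrho')^{1+1/(4k)}.$$
If this $\lambda$ exceeds $c(\varrho'-\varrho)$, the same estimate is trivial.

Suppose $D(2\varrho_0)>2\sqrt\kappa$. Then $D_j=D((2+2^{-j})\varrho_0)$ satisfies $D_{j+1}\le C^{j+1}D_j^{1+1/(4k)}$. Since $D_0$ is small by Step 1, this forces $D_j\to0$, a contradiction. Hence $D(2\varrho_0)\le2\sqrt\kappa$, and (6.4) concludes the proof. ∎

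*Proof of Theorem 2.5.* Let $u$ have energy $\kappa^2$, which we may assume to be small. As in Lemma 3.1(a), there is a phase $\chi$ selecting the well, with $|D\chi|(\Omega)\le C\kappa^2/\varepsilon$.

By Lipschitz truncation [14, Proposition A.1], we may replace $u$ by a uniformly Lipschitz map, changing $\nabla u$ by $O(\kappa)$ in $L^2$. Proposition 6.1 and (6.2) then give, in $L^1(\mathcal C_{\varrho_0})$,
$$e\xi\cdot\xi=O(\kappa)\ \text{ for }\xi\in\{s,e_3,s+e_3\},\qquad|v|+N+|\partial_\nu v_s-\beta(2\chi-1)|=O(\sqrt\kappa).\tag{6.5}$$

*Step 1 (Differences across the twin planes).* Let $\mathsf x,\mathsf y,\mathsf z$ denote composition with the time-$r$ flows of $s$, $e_3$, and $s+e_3$. Let $\mathsf q$ denote composition with the time-$r^2/2$ flow of $\nu$. All these flows preserve volume.

Write $\equiv$ for equality up to $O(r\kappa+r^3)$ in $L^1_{\rm loc}(\mathcal C_{\varrho_0})$, and note that $r^2\sqrt\kappa\le r\kappa+r^3$. Apply the Baker–Campbell–Hausdorff formula. On Lipschitz functions, and up to $O(r^3)$, $\mathsf q$ commutes with the other operators and $\mathsf z=\mathsf{qxy}=\mathsf q^{-1}\mathsf{yx}$.

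Integrating (6.5) along the flows gives
$$\mathsf xv_s\equiv v_s,\qquad\mathsf yv_3\equiv v_3,\qquad\mathsf y(rv_\nu)\equiv rv_\nu,\qquad(\mathsf z-1)(v_s+v_3)\equiv rv_\nu .$$
The last relation can be rewritten as $(\mathsf q^{-1}\mathsf y-1)v_s+(\mathsf{qx}-1)v_3\equiv rv_\nu$. Since $\mathsf{yx}v_3\equiv\mathsf q^2\mathsf xv_3$, applying $(\mathsf y-1)(\mathsf y-\mathsf q^2)$ leaves
$$(\mathsf y-1)(\mathsf y-\mathsf q)(\mathsf y-\mathsf q^2)v_s\equiv0.$$
Next, $\mathsf{xy}^jv_s\equiv\mathsf q^{-2j}\mathsf y^jv_s$. Applying $\prod_{j=1}^3(\mathsf x-\mathsf q^{-2j})$ therefore removes all terms containing $\mathsf y$, and leaves $\prod_{j=1}^3(\mathsf q^{2j}-1)v_s\equiv0$.

Put $h=r^2$, and let $\Delta_h$ be the difference of step $h$ along the straight lines of direction $\nu$. We have shown
$$h^{-1}\|\Delta_h\Delta_{2h}\Delta_{3h}v_s\|_{L^1_{\rm loc}}\le C(\kappa h^{-1/2}+h^{1/2}).\tag{6.6}$$

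*Step 2 (Interpolation).* Convolutions are now taken along these lines, and $\psi_h=h^{-1}\psi(\cdot/h)$. The function estimated in (6.6) is $\psi_h*\partial_\nu v_s$, where $\psi\neq0$ is a compactly supported step function with mean zero.

Put $k=\psi*\psi(-\,\cdot)$ and $\phi(t)=t^{-1}\int_0^tk$. Then $\phi$ is Lipschitz and compactly supported, and $-h\partial_h\phi_h=k_h$. Also $\int\phi=\int_0^\infty|\hat\psi(\xi)|^2\,d\xi/\xi>0$. Integrate (6.6) against $dh/h$ over $(h_1,h_0)$. On a fixed ball we get
$$\|\phi_{h_1}*\partial_\nu v_s\|_{L^1}\le C\big(\kappa h_1^{-1/2}+h_0^{1/2}+\sqrt\kappa/h_0\big).$$
By (6.5), the left side is at least $c-Ch_1|D\chi|(\Omega)-C\sqrt\kappa$.

Fix $h_0$ small, and take $h_1=K\kappa^2$ with a large constant $K$. For small $\kappa$ we obtain $c\le C\kappa^2|D\chi|(\Omega)\le C\kappa^4/\varepsilon$. This is the lower bound. ∎

### 6.2. Crystals under tension

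*Proof of Theorem 2.6.* For small $p$, the minimizers of $V_p$ are close to the wells of $V$. There $D^2V$ is positive definite in the directions normal to the wells.

Minimizing in these directions leaves, on each well $\{QE_\pm\}$, the function $-p\operatorname{tr}(Q\Pi)+O(p^2)$, with the error measured in $C^2$. The function $\operatorname{tr}(Q\Pi)$ has a unique maximum, at $Q=\mathrm{Id}$, and it is nondegenerate. So $V_p$ has exactly two minimizers, $F_+$ and $F_-=PF_+P$, and both are nondegenerate.

Stationarity under rotations shows that $F_+\Pi$ is symmetric, whence $e_2^TF_+\Pi=0$. Therefore $F_\pm=\bar F\pm b\otimes e_2$, where $\bar F$ commutes with $P$ and $b$ is close to $\beta e_1$. Define
$$W(x,M)=V_p(\mathbf R^TM\mathbf R\bar F)-\min V_p=V(MU^{-1})-\Sigma:M-\min V_p.$$
This potential satisfies (H1)–(H3), with wells $\mathrm{Id}\pm\bar F_{22}^{-1}\mathbf Rb\otimes\nu$. In particular $\mathrm{id}\in\mathcal X$, with $\theta=\frac12$.

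To check (H4), for small $G=G\Pi$ let $m_\pm(G)$ be the minimum of $V(F_\pm+G+\xi\otimes e_2)$ over small $\xi$. Mirror symmetry gives $m_-(G)=m_+(PG)$. The rank-two matrices $\bar F\Pi+G$ and $\bar F\Pi+PG=P(\bar F\Pi+G)$ differ by a rotation close to $\mathrm{Id}$. Frame indifference thus gives $m_+(PG)=m_+(G)$. The load is linear, so the reduced Hessians agree.

Finally, $W(x,\cdot)$ is a rotated copy of one fixed potential, so $\sigma$ and $\det q$ are constant. Theorem 2.3 and (2.1) give the result. ∎

## 7. Analysis of the cell problems

### 7.1. The surface tension

Lemma 3.1(a) gives $\sigma>0$. As an infimum of continuous functions, $\sigma$ is upper semicontinuous in $x_0$. It is independent of the adapted frame, since the midplane of a large cube can be almost filled with rotated small cubes. Periodic formulas for the interfacial energy were obtained under additional hypotheses in [6, 12].

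*Proof of Proposition 4.2.* We drop the index $k$, write $t=x_d$, and divide all energies by $L^n$. Means are taken over $Q_L$. We may assume that $J[U]$ is bounded. Let $\chi$ be given by Lemma 3.1(a).

*Step 1 (Good heights).* Let $e(t)$ be the energy $J$ of the two slices at heights $\pm t$, plus the energy $J+J^\sharp$ of $\{t-9<|x_d|<t\}$. Let $p(t)$ be the fraction of these slices on which $\chi\neq1_{\{x_d>0\}}$.

For fixed $K$, the mean of $te(t)+p(t)$ over $(H/K^2,H/K)$ with respect to $dt/t$ is at most $C/\log K+o(1)$. Let $K\to\infty$ slowly. After decreasing $H$, we may then assume
$$H\to\infty,\qquad H^3=o(L^2),\qquad He(H)+p(H)\to0.$$
Choose $\Lambda\gg H$ with $\Lambda^3=o(L^2)$ and $\Lambda e(H)\to0$. The traces $g^\pm=U(\cdot,\pm H)$ satisfy $\langle|\nabla g^\pm|^2+|\nabla^2g^\pm|^2\rangle=o(1/\Lambda)$.

*Step 2 (Top and bottom).* Put $g=g^+-g^--Ha_0$. Let $a_0h_1$ be the projection of $g$ onto the segment $[-H,H]a_0$. Integrating $\partial_tU-\chi a_0$ vertically gives $\langle|g-a_0h_1|^2\rangle\le CH$.

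Extend $h_1$ by reflection, let $h$ be its mollification at scale $\Lambda$, and put $r=g-a_0h$. Then $|h|\le H$, and
$$\|\nabla h\|_\infty+\|\nabla^2h\|_\infty\to0,\qquad\langle|\nabla h|^2+|\nabla^2h|^2+|\nabla r|^2\rangle=o(1/\Lambda),\qquad\langle|r|^2\rangle=o(\Lambda).$$
Let $\psi$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Define
$$(U_1,\chi_1)(x',t)=\begin{cases}(0,\ 0),&t-h\le-H,\\ \big(U(x',t-h)-g^-,\ \chi(x',t-h)\big),&|t-h|<H,\\ \big(a_0t+\psi(t/\Lambda)\,r,\ 1\big),&t-h\ge H.\end{cases}$$
Then $U_1\in H^1_{\rm loc}$, and $Y=U_1-a_0t_+$ vanishes for $|t|\ge2\Lambda$.

Let $O=\{|t-h|<H\}$. Since $|\partial_tU|^2\le C(1+W)$, the first and second derivatives of $U_1$ on $O$ differ from the shifted derivatives of $U$ by $o(1)$ in $L^2$. By (H3), $J[U_1,O]\le J[U]+o(1)$.

The energy $J^\sharp$ of the complement of $O$ is at most $C(\Lambda\langle|\nabla r|^2\rangle+\langle|r|^2\rangle/\Lambda+p(H))=o(1)$. By Step 1, the part of $O$ within distance $8$ of its top or bottom also has energy $o(1)$.

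*Step 3 (Lateral boundary).* Fix a small $\lambda>0$. Choose $L_1\in[(1-\lambda)L,L]$ such that the energies over the frame $Q_{L_1}\setminus Q_{L_1-\lambda^2L}$ are at most $C\lambda$.

Let $\phi(x')$ decrease from $1$ on $Q'=Q_{L_1-\lambda^2L/2}$ to $0$ outside $Q_{L_1-\lambda^2L/4}$, with $|\nabla\phi|\le C/(\lambda^2L)$. We compress vertically:
$$U_2(x',t)=\phi\,U_1(x',t/\phi),\qquad\chi_2(x',t)=\chi_1(x',t/\phi).$$
Where $\phi=0$ we set $(U_2,\chi_2)=(a_0t_+,1_{\{t>0\}})$. At corresponding points,
$$\partial_tU_2=\partial_tU_1,\qquad\nabla'U_2=\phi\nabla'U_1+(Y-t\partial_tY)\otimes\nabla\phi.$$
The last term costs at most $C\Lambda^3/(\lambda^4L^2)=o(1)$. The map $(x',t)\mapsto(x',\phi t)$ is $2$-Lipschitz on $\{|t|\le2\Lambda\}$, and the image of this set pinches off at $\{\phi=0\}$. Hence $J^\sharp[U_2,\chi_2]\le C\lambda+o(1)$ over $Q_L\setminus Q_{L_1-\lambda^2L}$.

*Step 4 (Smoothing).* Let $\vartheta$ be a cutoff function with bounded derivatives. We take it supported in $O\cap(Q'\times\mathbb R)$, and equal to $1$ at distance at least $1$ from the boundary of this set. Then
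$$U_3=\vartheta U_2+(1-\vartheta)\,\rho*U_2$$
belongs to $H^2(C_L)$ and equals $U_*$ near $\partial C_L$. By density and Lemma 3.1(b),
$$\sigma\le J[U_3,C_L]\le J[U]+C\lambda+o(1).$$
Now let $\lambda\to0$. ∎

### 7.2. The bulk density

The components of $\nabla_H$ are left-invariant for the group law
$$(y,t)(\tilde y,\tilde t)=(y+\tilde y,\ t+\tilde t+\Gamma y\cdot\tilde y),$$
and their brackets are $(\Gamma_{ji}-\Gamma_{ij})\partial_t$. The dilations $\delta_R(y,t)=(Ry,R^2t)$ are automorphisms. If $\tau(x_0)>0$, this is a Carnot group, namely a Heisenberg group times a Euclidean factor.

The boxes $zD_S$, $z\in S\mathbb Z^n\times S^2\mathbb Z$, tile space, and $\inf\mathcal E$ is superadditive. Therefore
$$\liminf_{R\to\infty}|\delta_RO|^{-1}\inf_w\mathcal E[w,\delta_RO]\ge f\tag{7.1}$$
for every bounded open set $O$ with null boundary. In particular, the supremum defining $f$ is a limit as $R\to\infty$. In the same way $f_R^*\to f^*:=\sup_Rf_R^*$, and taking $v=a_0w$ shows $f^*\le f$.

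Replacing $w$ by $w+(\theta-\tilde\theta)t$ shows that each infimum is upper semicontinuous in the data. So these densities are Borel functions.

We next build bounded patterns. Let $\tau(x_0)>0$ and $0<\theta<1$, and put $\kappa=\frac12\min\{\theta,1-\theta,1/|\Gamma|\}$. For $g$ with $|\nabla_Hg|\le1$ and $|\partial_tg|\le\kappa$, define
$$\mathcal Sg(z)=\min_{\zeta\in\mathbb Z^d}\big(g(\zeta)+c(\zeta^{-1}z)\big),\qquad c(y,t)=|y|^2+t_+-\theta t.$$
Let $\zeta^{-1}z=(y,t)$. Joining $\zeta$ to $z$ by a horizontal and a vertical path gives $|g(z)-g(\zeta)|\le|y|+\kappa|t-\frac12\Gamma y\cdot y|$. Hence
$$g(\zeta)+c(y,t)-g(z)\ge\tfrac12|y|^2-|y|+\kappa|t|.$$
So the minimum is attained with $\zeta^{-1}z$ in a fixed bounded set, and only boundedly many $\zeta$ matter on each box $zD_2$. It follows that $\mathcal Sg$ is a pattern with
$$|\mathcal Sg-g|\le C_0,\qquad|\nabla_H\mathcal Sg|\le C,\qquad\text{at most $C$ jumps on each vertical unit segment.}\tag{7.2}$$
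In particular $f<\infty$.

*Proof of Theorem 2.3(iii).* If $\theta\in\{0,1\}$, the pattern $w=0$ has zero energy. If $\Gamma$ is symmetric, so does $w=-\theta(t-\frac12\Gamma y\cdot y)$.

In the remaining case, suppose that $\inf\mathcal E[\cdot,D_1]=0$. The compactness argument in Step 1 of Section 4 gives a pattern with $\nabla_Hw=0$. Taking brackets, we find $\partial_tw=0$. This is impossible for $0<\theta<1$.

By (7.1), $f$ transforms in the natural way under changes of variables which commute with the dilations and have constant Jacobian. In particular it is independent of the frame, and the shears $t\mapsto t+\frac12Ty\cdot y$ with $T=T^T$ show that only $\Gamma-\Gamma^T$ matters.

Let $n=2$ and $q(p)=|Tp|^2$ with $T$ symmetric positive definite. The substitution $y=T\tilde y$ replaces $q$ by $|p|^2$ and $\tau$ by $\tilde\tau=(\det q)^{1/2}\tau$. Next put $w=\lambda\tilde w(y/\mu,t/\lambda)$, with $\lambda=\sqrt{\sigma/\tilde\tau}$ and $\mu^2=\lambda/\tilde\tau$. This makes the twist equal to one and gives both energy terms the factor $\sqrt{\sigma\tilde\tau}$. A reflection of $y$ fixes the sign of the twist.

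So (2.1) holds, where $\Phi(\theta)$ is the density for $q(p)=|p|^2$, $\sigma=1$, and $\nabla_H=(\partial_1,\partial_2+y_1\partial_t)$. ∎

The next lemma gives $f\le f^*$, and hence proves Proposition 4.1. It is the only place where (H4) is used.

**Lemma 7.1.** *Let $\tau(x_0)>0$ and $0<\theta<1$. There are $R_k\to\infty$ and scalar patterns $w_k$ on $D_{R_k}$ with $\mathcal E[w_k,D_{R_k}]\le(f^*+o(1))|D_{R_k}|$ and $\langle w_k^2\rangle=o(R_k^2)$.*

*Proof.* We use the Poincaré inequality on Carnot groups [16],
$$\min_c\int_{zD_r}|g-c|^2\le Cr^2\int_{zD_{Cr}}|\nabla_Hg|^2.$$
It implies that families with $\nabla_Hg$ bounded in $L^2$ are precompact in $L^2_{\rm loc}$ modulo constants.

*Step 1 (Almost affine patterns).* Let $v_R$ be almost optimal vector patterns on $D_R$. Along a subsequence and up to constants, $R^{-1}a^*\cdot v_R\circ\delta_R\to g$ in $L^2_{\rm loc}(D_1)$, with $\nabla_Hg\in L^2$. The normalized energy measures converge to a measure of mass at most $f^*$.

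Choose a Lebesgue point $z$ of $\nabla_Hg$ at which this measure has density at most $f^*$, and let $p=\nabla_Hg(z)$. By the Poincaré inequality, $g(z\,\cdot)-p\cdot y$ is within $o(r)$ of a constant, in quadratic mean on $D_r$.

Restrict to the boxes $\delta_R(zD_r)$ and diagonalize. We obtain vector patterns $v_k$ on $D_{R_k}$, with $R_k\to\infty$ and energy at most $(f^*+o(1))|D_{R_k}|$. The functions $\hat w_k=a^*\cdot v_k$ satisfy $\langle|\hat w_k-p\cdot y|^2\rangle=o(R_k^2)$.

After decreasing $R_k$ by $o(R_k)$, the same bound holds for the traces on the top and bottom. Thus, in quadratic mean,
$$\overline{\partial_t\hat w_k}=o(1/R_k),\qquad\overline{\nabla_H\hat w_k}=\nabla_y\overline{\hat w_k}+o(1).\tag{7.3}$$

*Step 2 (Equal reduced moduli).* Take $w_k=\hat w_k-\overline{\hat w_k}$. The map $v_k-a_0\hat w_k$ is independent of $t$, so (7.3) gives
$$\nabla_Hv_k-\overline{\nabla_Hv_k}=a_0\otimes\nabla_Hw_k+o(1).$$
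Subtracting the vertical mean does not increase the integral of the quadratic form $\mathcal Q^{\rm red}$. This proves the lemma in this case.

*Step 3 (The case $m=1$).* The mean of $\chi_k$ tends to $\theta$ by (7.3), and the mean of $\nabla_H\hat w_k$ tends to $p$. Along a subsequence, the mean of $\nabla_H\hat w_k$ over $\{\chi_k=j\}$ tends to some $p_j$, with $p=\theta p_1+(1-\theta)p_0$. On $D_{R_k-C}$ take
$$w_k(y,t)=\hat w_k\big(y,\ t+(p_0-p_1)\cdot y\big)-p\cdot y.$$
In phase $j$ this subtracts $p_j$ from the horizontal gradient. Since $p_j$ is asymptotically the mean over that phase, the energy increases by at most $o(|D_{R_k}|)$. ∎

It remains to convert these free-boundary patterns into cells that can be glued. Comparisons of this kind between boundary conditions were used for a different bulk problem in [1].

*Proof of Proposition 5.3.* Let $R=R_k$ and $w_k$ be given by Lemma 7.1.

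*Step 1 (Truncation in one box).* The inner box $D_{(1-2\eta)R}$ has energy density at least $f-o(1)$. So the layer outside it carries energy at most $(C\eta+o(1))|D_R|$.

By averaging, there is $h\in[\eta^2R,2\eta^2R]$ such that the band $\{||w_k|-h|\le C_0+2\}$ has $|\partial_t\chi_k|$-measure $o(|D_R|)$. Let $g=h\,\phi\circ\delta_{1/R}$, where $\phi$ is a cutoff function between $D_{1-\eta}$ and $D_{1-\eta/2}$. Then $|\nabla_Hg|\le C\eta$ and $\partial_tg=o(1)$. Define
$$\tilde w=\max\{\mathcal S(-g),\ \min\{\mathcal Sg,\ w_k\}\}.\tag{7.4}$$
This pattern equals $\mathcal S0$ near $\partial D_R$. It equals $w_k$ on $D_{(1-\eta)R}\cap\{|w_k|\le h-C_0\}$. Hence $E=\{\tilde w\ne w_k\}$ has measure at most $(C\eta+o(1))|D_R|$, and $|\nabla_H\tilde w|\le C$ on $E$.

Divide the vertical lines into unit segments. A segment which meets $E$ lies in the outer layer, lies in the band, or satisfies $|w_k|>h+C_0$ throughout. In the last case $\tilde w$ has at most $C$ jumps on it, by (7.2). In the first two cases Lemma 5.1 gives at most $C(1+N)$ jumps, where $N$ counts the jumps of $w_k$. For large $k$ it follows that
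$$\mathcal E[\tilde w,D_R]+\int_Eq_{\chi_k}(\nabla_Hw_k)\le(f+C\eta)|D_R|.$$
Since $\mathcal E[\tilde w,D_R]\ge(f-\eta)|D_R|$, we also get
$$\int_E|\nabla_Hw_k|^2+|\nabla_H\tilde w|^2\le C\eta|D_R|.\tag{7.5}$$
Fix such a $k$. The argument uses only (7.2). It therefore applies to every left translate of $w_k$, and of $w_k(-y,t)$, which has the same energy.

*Step 2 (Packing).* Let $m_j(y)$ be the vertical mean of $1_{\{\chi_k=j\}}\nabla_Hw_k$, extended $R$-periodically. For the reflected pattern the corresponding function is $-m_j(-y)$. Choose $\xi_1,\dots,\xi_N$ such that, for $j=0,1$, the function $\frac1N\sum_im_j(\cdot-\xi_i)$ is within $\sqrt\eta$ of a constant in quadratic mean.

Cut $D_{(1-2\eta)S}$ into $2N$ horizontal slabs of equal height. In slab $i\le N$, place a copy of $w_k$ in each box $zD_R$, $z\in(\xi_i+R\mathbb Z^n)\times R^2\mathbb Z$, which fits into the slab. In slab $N+i$ do the same with $-\xi_i$ and the reflected pattern.

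The boxes have vertical extent $O(RS)$. As $S\to\infty$, they therefore fill each slab up to a vanishing fraction, uniformly on vertical lines away from the lateral boundary. The constants coming from the two halves cancel, so the copies satisfy (b).

Let $\Lambda'=\Lambda+C_0$. Let $g_0$ increase from $-\Lambda'$ on $D_{(1+\eta/3)S}$ to $\Lambda'$ outside $D_{(1+2\eta/3)S}$. For large $S$ it satisfies the gradient bounds required for $\mathcal S$. Set $w=\mathcal Sg_0$ outside the boxes. In each box, let $w$ be the truncation (7.4) of the copy, minus $\Lambda'$. The two definitions agree near the boundaries of the boxes.

Properties (a) and (b) follow from Step 1 and (7.5), since the boxes fill all but a fraction $C\eta$ of $D_S$. Properties (c) and (d) follow from (7.2) and the definition of $\mathcal S$. ∎
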